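\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathptmx}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{known}{Theorem (Bernshteyn)}
\title{The measurable local lemma\\ without Bernoulli factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\II{\mathbb{I}}
\def\mm{\mathbf{m}}

\begin{document}
\maketitle

\begin{abstract}
We study the measurable version of the Lov\'asz local lemma for
measure-preserving actions of countable groups. Bernshteyn proved that it
holds for actions that factor onto the Bernoulli shift with base $[0,1]$, and
that for free ergodic actions of amenable groups this condition is also
necessary. The non-amenable case remained open.

First, we solve the problem for all countably infinite groups. An action
satisfies the local lemma if and only if, for every $\delta>0$, it has a
$[0,1]$-valued factor whose density on each finite set $F$ is at most
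$e^{\delta|F|}$.

This is strictly weaker than having a Bernoulli factor. Every non-abelian free
group, and every torsion-free non-elementary hyperbolic group, has a free
ergodic action that satisfies the local lemma and has no non-trivial mixing
factor at all.

Finally, Shannon entropy cannot replace the density bound: the same groups
have actions of infinite naive entropy for which the local lemma fails.
\end{abstract}

\section{Introduction}

If few strings of each length are forbidden, some infinite sequence has no
long forbidden substrings. This is Levin's lemma~\cite{dls}, and it is a
special case of the Lov\'asz local lemma~\cite{rum07}. Rumyantsev~\cite{rum10}
showed that no single probability distribution avoids all such families of
strings, so the method of sampling has to be adapted to the family. We ask
what the \emph{source} of randomness must be like if the method may be adapted
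freely but has to commute with translations.

Let $\Gamma$ be a countably infinite group with identity $1$, and let
$\lambda$ be Lebesgue measure on $\II=[0,1)$. A \emph{configuration} is a map
$c\colon\Gamma\to\II$; the elements of $\Gamma$ are called \emph{sites}. A
\emph{bad event} $B$ is given by a finite non-empty domain
$D(B)\subset\Gamma$ and a Borel subset of $\II^{D(B)}$, whose measure is
denoted by $P(B)$. A configuration \emph{violates} $B$ if its restriction to
$D(B)$ belongs to this subset. The translate $B\gamma$ has domain $D(B)\gamma$
and is violated by $c$ when $g\mapsto c(g\gamma)$ violates $B$. Two different
events are \emph{neighbours} if their domains meet.

An \emph{instance} is a countable set $\mathcal B$ of bad events closed under
translations. It is \emph{correct with margin} $\sigma\ge0$ if there is
$\omega\colon\mathcal B\to[0,1)$ such that
\begin{equation}\label{lll}
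 e^{\sigma|D(B)|}P(B)\le\omega(B)
 \prod_{B'\text{ a neighbour of }B}(1-\omega(B'))
\end{equation}
for all $B\in\mathcal B$. For $\sigma=0$ this is the usual hypothesis of the
general local lemma. As in Levin's lemma, an event may have infinitely many
neighbours.

By an \emph{action} we mean a measure-preserving action of $\Gamma$ on a
standard probability space $(X,\mu)$. A measurable function $f$ on $X$ gives a
random configuration $f_x(g)=f(gx)$. We call $f\colon X\to\II$ a
\emph{solution} if for almost every $x$ the configuration $f_x$ violates no
event. The action \emph{satisfies the local lemma with margin $\sigma$} if
every instance that is correct with this margin has a solution. When no margin
is mentioned, it is zero. For free actions this is the setting
of~\cite{ber19}, where the following is proved.

\begin{known}
A free action that factors onto the Bernoulli shift
$(\II^\Gamma,\lambda^\Gamma)$ satisfies the local lemma. If $\Gamma$ is
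amenable and the action is free and ergodic, the converse holds as well.
\end{known}

The proof of the converse uses Kolmogorov complexity to show that the entropy
of the action is infinite, and then applies the Ornstein--Weiss form of
Sinai's factor theorem~\cite{ow}. It depends on amenability, and~\cite{ber19}
leaves the other groups open.

Later work provided more actions with Bernoulli factors. By theorems of
Seward~\cite{seward} and Bowen~\cite{bowen19}, every free ergodic action of a
non-amenable group with positive Rokhlin entropy factors onto $\II^\Gamma$.
There are also versions of the local lemma that need no assumption on
entropy~\cite{cgmpt,ber23}, but they concern instances in which the number of
neighbours is bounded. As far as we know, the full local lemma has been
established only for actions with a Bernoulli factor, and there has been no
criterion outside the amenable case.

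Bernshteyn's theorem suggests two candidates for such a criterion. One is the
existence of a Bernoulli factor. The other is that the \emph{naive entropy}
\[
 \sup_\varphi\ \inf_F\ \frac{H(\varphi_x|_F)}{|F|}
\]
is infinite. Here $\varphi$ ranges over measurable functions with finitely
many values, $F$ ranges over finite non-empty subsets of $\Gamma$, and $H$ is
Shannon entropy with natural logarithms. For amenable groups this is the usual
entropy, see~\cite{bowen20}. We show that both candidates are wrong and find
the correct condition, which lies between them.

\section{The results}

Call a measurable function $\xi\colon X\to\II$ \emph{$\delta$-spread} if
\[
 \mu\{x:\xi_x|_F\in E\}\le e^{\delta|F|}\lambda^F(E)
\]
for all finite $F\subset\Gamma$ and all Borel $E\subset\II^F$. (The name is
borrowed from the spread measures of~\cite{fknp}.) A $0$-spread function is
the same thing as a factor map onto $\II^\Gamma$. If $\xi$ is $\delta$-spread
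for some $\delta$, the values $\xi(gx)$ are almost surely distinct, so the
action is free.

\begin{theorem}\label{criterion}
Let $\Gamma$ be any countably infinite group and let $\sigma\ge0$. An action
of $\Gamma$ satisfies the local lemma with margin $\sigma$ if and only if it
has a $\delta$-spread function for every $\delta>\sigma$.
\end{theorem}

\begin{theorem}\label{nofactor}
Let $\Gamma$ be a torsion-free non-elementary hyperbolic group, or a free
product $\Lambda*\mathbb Z$ with $\Lambda$ countably infinite, or a direct
product of one of these with a countable group. Then $\Gamma$ has a free
ergodic action that satisfies the local lemma and has no non-trivial mixing
factor. In particular, it has no non-trivial Bernoulli factor.
\end{theorem}

\begin{theorem}\label{shannon}
Every group from Theorem~\ref{nofactor} has a free ergodic action that does
not satisfy the local lemma with any margin, although for all $k\ge2$ and
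$\delta>0$ it has a $k$-valued function $\varphi$ with
$H(\varphi_x|_F)\ge(\log k-\delta)|F|$ for all finite $F$. In particular, its
naive entropy is infinite.
\end{theorem}

\begin{theorem}\label{margins}
For every $s>0$, the free group of countably infinite rank has a free ergodic
action that satisfies the local lemma with margin $\sigma$ exactly when
$\sigma\ge s$.
\end{theorem}

If $\xi$ is $\delta$-spread, the function $\varphi=\lfloor k\xi\rfloor$
satisfies the entropy bound of Theorem~\ref{shannon}. So the local lemma with
any margin implies infinite naive entropy. For a free ergodic action of an
amenable group, Sinai's theorem then gives a $0$-spread function. Thus
Theorem~\ref{criterion} contains Bernshteyn's theorem, and for amenable groups
the margin is irrelevant. Theorems~\ref{nofactor}--\ref{margins} show that
each of these simplifications can fail without amenability. They cover the
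groups listed; we do not know whether they hold for all non-amenable groups.

One idea comes from~\cite{rum10}. It is to defeat a distribution with a
sparse family of forbidden patterns; a version of it appears in the proof of
necessity in Theorem~\ref{criterion}. Our examples resemble a construction
in the same paper, which repeats a prefix of the
random source at a fraction $a_m$ of the positions, one prefix for each scale
$m$. If the $a_m$ decrease fast, the total cost is small, and yet every prefix
is exposed. Rumyantsev does this along arithmetic progressions. We do it along
the edges of a tree of infinite degree, and obtain Theorems~\ref{nofactor}
and~\ref{shannon}.

Other ingredients are also borrowed. Patterns on arbitrary finite sets are
forbidden in~\cite{rum07}, and the local lemma is used to control frequencies
in~\cite{ber20}. The sufficiency proof is the Moser--Tardos
algorithm~\cite{mt}, run measurably as in~\cite{ber19} and analysed with the
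sharper count of~\cite{bfps,pegden}. Our gluing construction is a variant of
Markov chains over free groups~\cite{bowen20}, and excluding mixing factors by
weak limits of operators is a classical technique. The closest examples we
know are the topological systems of positive naive entropy constructed by Li
and Rong~\cite{lirong} and by Liu~\cite{liu}.

\section{Proof of Theorem~\ref{criterion}}

We begin with the construction of spread functions from solutions.

\begin{proof}[Proof of necessity]
If a pattern is too probable, it sometimes appears on many of $n$ fixed
disjoint translates of its domain. We forbid every such coincidence. Each bad
event will involve only the translates where the pattern does appear, and this
allows us to handle patterns of arbitrarily small probability.

Fix $\delta>\sigma$ and put $\varepsilon=\min(\delta-\sigma,1)$. List all
pairs $(F,E)$ where $F\subset\Gamma$ is finite and non-empty, $E$ is a
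non-empty finite union of half-open dyadic boxes in $\II^F$, and
\[
 p:=12\,e^{\delta|F|}\lambda^F(E)<1 .
\]
Consider the $j$th pair ($j\ge1$), and let $B$ be the bad event it defines.
Choose $r\ge1$ with $r|F|2^{-r}\le\varepsilon2^{-j-1}$. Let
$n=\lceil r/p\rceil$, so that $r\le n\le2r/p$, and choose
$\gamma_1,\dots,\gamma_n$ such that the sets $F\gamma_i$ are disjoint. For
each $r$-element set $J\subset\{1,\dots,n\}$, let $B_J$ be the event ``all
$B\gamma_i$ with $i\in J$ are violated'', with domain
$\bigcup_{i\in J}F\gamma_i$. Our instance consists of all translates of all
$B_J$, for all $j$.

For an event $C$ of this instance put $\omega(C)=e^{\delta|D(C)|}P(C)$. Then
$\omega(B_J)=(p/12)^r$. At most $r|F|$ translates of $B_J$ contain a given
site. Hence the events that come from the $j$th pair and contain this site
have total weight at most
\[
 r|F|\binom nr\Bigl(\frac p{12}\Bigr)^r
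 \le r|F|\Bigl(\frac{enp}{12r}\Bigr)^r
 \le r|F|2^{-r}\le\varepsilon2^{-j-1}.
\]
So the total weight at each site is at most $\varepsilon/2\le1/2$. Since
$1-u\ge e^{-2u}$ for $0\le u\le1/2$, the product in~\eqref{lll} for an event
$C$ is at least $e^{-\varepsilon|D(C)|}$. The instance is therefore correct
with margin $\sigma$. Let $\xi$ be a solution.

For a listed pair $(F,E)$ let $A=\{x:\xi_x|_F\in E\}$. For almost every $x$,
fewer than $r$ of the points $\gamma_ix$ lie in $A$. Averaging over $x$ gives
$\mu(A)\le r/n\le p$, that is,
\begin{equation}\label{twelve}
 \mu\{x:\xi_x|_F\in E\}\le12\,e^{\delta|F|}\lambda^F(E).
\end{equation}
For unlisted finite unions of dyadic boxes this is trivial. By the monotone
class theorem it holds for all Borel sets $E$.

To remove the factor $12$, fix any $F$ and $E$, define $A$ as before, and put
$u=e^{\delta|F|}\lambda^F(E)$. Take $n$ disjoint translates $F\gamma_i$.
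Applying~\eqref{twelve} to a union of $m$ of them, we see that any $m$
different sets $\gamma_i^{-1}A$ intersect in measure at most $12u^m$. By
Jensen's inequality,
\[
 \mu(A)^m\le\int\Bigl(\frac1n\sum_{i=1}^n1_A(\gamma_ix)\Bigr)^md\mu
 \le12u^m+\frac{m^2}n ,
\]
where the last term accounts for tuples with a repeated index. Let
$n\to\infty$, take $m$th roots, and let $m\to\infty$. We get $\mu(A)\le u$, so
$\xi$ is $\delta$-spread.
\end{proof}

In the other direction we lose a factor $e^\delta$ per site, while
condition~\eqref{lll} may be an equality. Fortunately, translation invariance
always leaves some room. Call a finite family of events \emph{admissible for
$B$} if their domains are pairwise disjoint and all meet $D(B)$. The empty
family is admissible.

\begin{lemma}\label{room}
Suppose that an instance is correct with margin $\sigma$ and all its events
have positive probability. Then there are $\delta>\sigma$ and positive numbers
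$\tau(B)$ such that for every event $B$
\begin{equation}\label{tau}
 e^{\delta|D(B)|}P(B)\sum_{S\text{ admissible for }B}\ \prod_{B'\in S}\tau(B')
 \le\tau(B).
\end{equation}
\end{lemma}

\begin{proof}
First suppose that no two events are neighbours. Every event has a translate
containing the site $1$, so all events are translates of each other. The sum
in~\eqref{tau} is $1+\tau(B)$. By~\eqref{lll} we can choose $\delta>\sigma$
with $u:=e^{\delta|D(B)|}P(B)<1$, and then $\tau(B)=u/(1-u)$ works.

Otherwise there are two different events $B_0,B_1$ whose domains contain $1$.
We may assume that $\omega$ is translation invariant, since replacing
$\omega(B)$ by $\inf_\gamma\omega(B\gamma)$ preserves~\eqref{lll}. Put
$\tau=\omega/(1-\omega)>0$, and let $\Pi(B)$ be the product of $1+\tau(B')$
over $B$ and all its neighbours. Then~\eqref{lll} says that
\[
 e^{\sigma|D(B)|}P(B)\,\Pi(B)\le\tau(B).
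\]

For each site $v\in D(B)$ consider the pair $\{B_0v,B_1v\}$. Both events
contain $v$, so both occur in $\Pi(B)$, and an admissible family includes at
most one of them. If the pairs for $v$ and $v'$ share an event, then
$v'\in D(B_0)v\cup D(B_1)v$. So, with $d=|D(B_0)|+|D(B_1)|$, we can greedily
select at least $|D(B)|/d$ disjoint pairs. Expand $\Pi(B)$ as a sum over
finite families and discard the families that contain a selected pair. This
shows that the sum in~\eqref{tau} is at most $\theta^{|D(B)|/d}\,\Pi(B)$,
where
\[
 \theta=\frac{1+\tau(B_0)+\tau(B_1)}{(1+\tau(B_0))(1+\tau(B_1))}<1 .
\]
Take $\delta=\sigma+d^{-1}\log(1/\theta)$.
\end{proof}

\begin{proof}[Proof of sufficiency]
Fix an instance that is correct with margin $\sigma$, and for the moment
discard its events of probability zero. Take $\delta$ and $\tau$ from
Lemma~\ref{room}, and let $\xi$ be $\delta$-spread. Using a fixed
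measure-preserving map $\II\to\II^{\mathbb N}$, split the number $\xi_x(v)$
into a sequence $z(v,0),z(v,1),\dots$. This table will replace the independent
samples in the Moser--Tardos algorithm.

We need an equivariant schedule. Choose one event $B^l$ in each translation
class, and let $D_l$ be its domain. For $\gamma\in\Gamma$, let $w$ be the
shortest prefix of the binary expansion of $\xi_x(\gamma)$ that is not a prefix
of $\xi_x(g\gamma)$ for any $g\in D_l^{-1}D_l\setminus\{1\}$. It exists for
almost every $x$. Give the event $B^l\gamma$ the colour $(l,w)$. (An event that
is a translate of $B^l$ in several ways gets several colours.) Different
events of the same colour have disjoint domains. Fix a sequence of colours in
which each colour occurs infinitely often.

Each site $v$ has a counter, initially $0$. Its current value is $z(v,k)$,
where $k$ is the counter. At each step we take the next colour and
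\emph{resample} all currently violated events of this colour, which means that
we increase by one the counters in their domains. The process is measurable in
$x$ and commutes with translations.

To a resampling of $B$ we attach its \emph{witness tree}. Start with a root
labelled $B$ and go backwards through the earlier steps. Whenever the domain
of a resampled event meets the domain of a vertex already in the tree, add
this event as a child of a deepest such vertex, breaking ties by a fixed rule.
Each step adds finitely many vertices, because its events have disjoint
domains.

If the domains of two vertices meet, the one that was resampled earlier is
deeper. Hence the children of each vertex form an admissible family for it.
Moreover, when a vertex $u$ was resampled, the counter of a site $v$ in its
domain was equal to the number of deeper vertices containing $v$. So the tree
itself determines which table entries violated the label $B_u$ of $u$, and
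different vertices use different entries. Under $\lambda^\Gamma$ all these
violations would happen together with probability $\prod_uP(B_u)$. They depend
on at most $\sum_u|D(B_u)|$ sites, and $\xi$ is $\delta$-spread. Thus a given
tree occurs with $\mu$-probability at most
\[
 \prod_ue^{\delta|D(B_u)|}P(B_u).
\]
By~\eqref{tau} and induction on the height, the sum of these products over all
finite trees with root $B$ and admissible families of children is at most
$\tau(B)$. Different resamplings of $B$ give different trees, since the
numbers of vertices labelled $B$ differ. So the expected number of resamplings
of $B$ is at most $\tau(B)$.

The sum of $\tau(B)$ over the events containing a site $v$ is finite, because
it is part of the sum in~\eqref{tau} for any one of these events. Therefore
all counters stabilize almost surely. Let $f(x)$ be the final value at the
site~$1$. By equivariance, $f_x$ is the final configuration. It violates none
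of the retained events, since every colour comes up infinitely often. Nor does
it violate a discarded event: there are countably many such events and
countably many choices of table entries, and each combination has probability
zero because $\xi$ is spread.
\end{proof}

\section{Proof of Theorem~\ref{nofactor}}

We want spread functions for every $\delta>0$, and at the same time a sequence
of group elements along which no observable becomes independent of itself. The
second property will come from copying prefixes along the generators of a free
subgroup of infinite rank. The first survives because a finite forest has
fewer edges than vertices, however large the degrees in the ambient tree are.

The following lemma is all we need to know about the group.

\begin{lemma}\label{groups}
Every group $\Gamma$ from Theorem~\ref{nofactor} has a free subgroup $N$ with
basis $b_1,b_2,\dots$, a set $T$ of representatives of the cosets $Nt$, and
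distinct elements $g_1,g_2,\dots$ with the following property: for each
$t\in T$, the element $tg_jt^{-1}$ belongs to the basis for all sufficiently
large $j$.
\end{lemma}

\begin{proof}
For $\Gamma=\Lambda*\langle b\rangle$ let $N$ be the kernel of the retraction
onto $\Lambda$. It is free on the elements $tbt^{-1}$, $t\in\Lambda$. Take
$T=\Lambda$ and let the $g_j$ enumerate this basis. For a direct product with
a group $\Delta$, replace $T$ by $T\times\Delta$.

Now let $\Gamma$ be torsion-free, non-elementary and hyperbolic, with boundary
$Y$. We use these standard facts~\cite{gromov,bowditch}. The space $Y$ is
compact, metrizable and has no isolated points. Each non-trivial element fixes
exactly two points. For any disjoint non-empty open sets $U^+,U^-$ there is
$g$ with $g(Y\setminus U^-)\subset U^+$, and hence
$g^{-1}(Y\setminus U^+)\subset U^-$. A subgroup $G$ acts properly
discontinuously outside its limit set $L(G)$, which is closed and
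$G$-invariant. For each $a\in L(G)$ there are $a'\in L(G)$ and distinct
$h_n\in G$ such that $h_ny\to a$ for all $y\ne a'$.

The last fact has two consequences. If $L(G)\ne Y$, then $L(G)$ is nowhere
dense. And if every non-trivial element of $G$ moves an open set $V$ off
itself, then $V$ is disjoint from $L(G)$.

Enumerate $\Gamma$ as $\gamma_1=1,\gamma_2,\dots$. We construct free subgroups
$\{1\}=G_0\subset G_1\subset\cdots$ with increasing finite bases and
$L(G_j)\ne Y$. Given $G=G_{j-1}$, let $R$ consist of those
$t\in\{\gamma_1,\dots,\gamma_j\}$ that come first in their coset $Gt$. Choose
a point $y$ with trivial stabilizer such that $ty\notin L(G)$ for all
$t\in R$. This is possible because the second condition defines a non-empty
open set and the first excludes countably many points. The points $hty$
($h\in G$, $t\in R$) are distinct. By proper discontinuity, $y$ has a
neighbourhood $U$ for which the sets $htU$ are disjoint. Choose disjoint
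non-empty open sets $U^+,U^-,V\subset U$, and choose $g_j$ with
$g_j(Y\setminus U^-)\subset U^+$.

Take a reduced word in the free product of $G$ with the free group on the
letters $tg_jt^{-1}$, $t\in R$, and apply it to a point of $V$ letter by
letter. Just before a letter $(tg_jt^{-1})^{\pm1}$ the point lies in one of
the disjoint sets $hV$, $ht'U^+$, $ht'U^-$. Since the word is reduced, this
set is not $tU^{\mp}$. So just after this letter the point lies in $tU^\pm$.
It follows that every non-trivial word moves $V$ off itself. Hence adding the
elements $tg_jt^{-1}$ to the basis of $G$ gives a free basis of a subgroup
$G_j$ with $L(G_j)\ne Y$.

Put $N=\bigcup_jG_j$, and let $T$ consist of the first elements of the cosets
$Nt$. Each $t\in T$ belongs to $R$ at all sufficiently late steps. The $g_j$
are distinct, since $1\in R$ at every step.
\end{proof}

Next we describe how to build $N$-invariant measures, one generator at a time.
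Let $N_n=\langle b_1,\dots,b_n\rangle$, with $N_0=\{1\}$. Let
$\Omega_n=\II^{N_n}$ and $\Omega=\II^N$, with the shift action
$(\gamma x)(g)=x(g\gamma)$. Start with $\mu_0=\lambda$. Suppose that we have an
$N_n$-invariant measure $\mu_n$ on $\Omega_n$. Choose a stationary process
$(y_i)_{i\in\mathbb Z}$ with values in $\Omega_n$ and marginal $\mu_n$, whose
law $\rho_n$ is invariant under time reversal. We use it to define
$\mu_{n+1}$.

Write $b=b_{n+1}$. Call the cosets $N_ng$ in $N_{n+1}$ \emph{blocks} and the
cosets $\langle b\rangle g$ \emph{lines}. For each $g\in N_{n+1}$ join $N_ng$
to $N_nbg$ by an edge. As $N_{n+1}=N_n*\langle b\rangle$, the blocks form a
tree, and the lines partition its edges into two-sided infinite paths. For
$x\in\Omega_{n+1}$ let $x[g]=(gx)|_{N_n}$ be the content of the block $N_ng$
as seen from $g$. Note that $x[hg]=h\,x[g]$ for $h\in N_n$.

Sample $x[1]$ according to $\mu_n$ and move outwards in the tree. When a new
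line is reached at a site $g$ of a filled block, sample
$(x[b^ig])_{i\in\mathbb Z}$ according to $\rho_n$, conditioned on the known
value $x[g]$. Different lines are sampled independently. Let $\mu_{n+1}$ be
the resulting distribution.

This distribution does not depend on the starting block. Indeed, for two
blocks on a common line, both procedures amount to sampling that line by
$\rho_n$ and then moving outwards in the same way. Right translations preserve
the rules and only change the starting site. So $\mu_{n+1}$ is
$N_{n+1}$-invariant, and it extends $\mu_n$. Together these measures define an
$N$-invariant measure $\mu$ on $\Omega$. By construction,
\begin{equation}\label{line}
 \text{the sequence }\bigl((b_{n+1}^ix)|_{N_n}\bigr)_{i\in\mathbb Z}
 \text{ has law }\rho_n .
\end{equation}

\begin{lemma}\label{glue}
Let $F\subset N$ be finite and non-empty.

\textup{(1)} Suppose that, under every $\rho_n$, the conditional law of $y_0$
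given $(y_i)_{i<0}$ is almost surely at most $e^\delta\mu_n$. Then the law of
$x|_F$ is at most $e^{\delta(|F|-1)}\lambda^F$.

\textup{(2)} Suppose that, under every $\rho_n$, the mutual information
between $y_0$ and $(y_i)_{i<0}$ is at most $\delta$. Then the entropy of
$(\lfloor kx(g)\rfloor)_{g\in F}$ is at least $|F|\log k-\delta(|F|-1)$.
\end{lemma}

\begin{proof}
We use induction on $n$ such that $F\subset N_n$; the case $n=0$ is clear. Let
$F\subset N_{n+1}$ meet the blocks $\beta_1,\dots,\beta_q$, listed in order of
their distance from $\beta_1$ in the tree, and let $F_j=F\cap\beta_j$.

For $j\ge2$ consider the last edge on the path from $\beta_1$ to $\beta_j$.
By time reversal we may assume that it leads from $N_ng$ to $\beta_j=N_nbg$.
The blocks $\beta_1,\dots,\beta_{j-1}$ all lie on the same side of this edge as
$N_ng$. That side consists of the blocks $N_nb^{-i}g$, $i\ge0$, and of what is
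grown from them along other lines. So its content is conditionally independent
of $x[bg]$ given $(x[b^{-i}g])_{i\ge0}$.

In case (1) it follows that the content of $\beta_j$, given the contents of
the earlier blocks, has law at most $e^\delta\mu_n$. The joint law of the $q$
contents is then at most $e^{\delta(q-1)}\mu_n^q$. Apply the induction
hypothesis in each block and note that
\[
 (q-1)+\sum_j(|F_j|-1)=|F|-1 .
\]
In case (2), conditioning on the earlier blocks decreases the entropy of the
pattern on $F_j$ by at most $\delta$. The chain rule and the same identity
finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nofactor}]
Arrange all binary digits of all coordinates of $x\in\Omega$ in one sequence,
so that the $m$th digit belongs to a coordinate in $N_m$. The first $m$ digits
form the \emph{$m$-prefix} of $x$.

Fix $\eta\in(0,1/2]$. Once $\mu_m$ is defined ($m\ge1$), let $\kappa_m$ be the
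smallest positive probability of a value of the $m$-prefix, and put
$a_m=\eta2^{-m}\kappa_m$. Let $\rho_n$ be the following stationary Markov
chain. At each step choose a \emph{level}: it is $m$ with probability $a_m$
for $1\le m\le n$, and $0$ with the remaining probability. Then copy the
$m$-prefix of $y_i$ and sample $y_{i+1}$ from $\mu_n$ conditioned on this
prefix. The transition density with respect to $\mu_n$ is symmetric and is at
most
\[
 1+\sum_{m=1}^na_m/\kappa_m\le1+\eta\le e^\eta .
\]
By Lemma~\ref{glue}(1), the function $x\mapsto x(1)$ is $\eta$-spread for the
resulting action of $N$. Denote its measure by $\mu^\eta$.

Put $a_0=1-\sum_{m\ge1}a_m$, so that $a_m>0$ for all $m\ge0$. Let $E_m$ be the
conditional expectation given the $m$-prefix. By~\eqref{line}, for functions
$f,f'$ that depend on finitely many digits,
\begin{equation}\label{one}
 \lim_{n\to\infty}\int f\cdot(f'\circ b_n)\,d\mu^\eta
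 =\sum_{m\ge0}a_m\int E_mf\cdot E_mf'\,d\mu^\eta .
\end{equation}

Now we pass to $\Gamma$ and make $\eta$ arbitrarily small. A point of $X$ is a
family of independent \emph{components} $x_{t,l}\in\Omega$, for $t\in T$ and
$l\ge1$, where $x_{t,l}$ has law $\mu^{\eta}$ with $\eta=2^{-l}$. Let $\mu$
now denote this product measure. We view a point of $X$ as a function
$x\colon\Gamma\to\II^{\mathbb N}$ with $x(ht)_l=x_{t,l}(h)$, and let $\Gamma$
act by the shift. If $t\gamma=ht'$ with $h\in N$ and $t'\in T$, then
$(\gamma x)_{t,l}=h\,x_{t',l}$. Hence $\mu$ is invariant.

Different cosets of $N$ are independent, so the function $x\mapsto x(1)_l$ is
$2^{-l}$-spread. Therefore the action is free and, by
Theorem~\ref{criterion}, satisfies the local lemma.

For every component choose independently a level $m_{t,l}$, with the
distribution $(a_m)_{m\ge0}$ of that component. Write $\mm$ for this family of
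levels and $\mathbb E$ for the average over it. Let $E_\mm$ be the conditional
expectation given the $m_{t,l}$-prefixes of all the components. For fixed $t$
and large $j$, the element $g_j$ acts on $x_{t,l}$ as the basis element
$tg_jt^{-1}$, whose index tends to infinity with $j$. So~\eqref{one} gives
\begin{equation}\label{two}
 \lim_{j\to\infty}\int f\cdot(f'\circ g_j)\,d\mu
 =\mathbb E\int E_\mm f\cdot E_\mm f'\,d\mu
\end{equation}
when $f$ and $f'$ are finite products of functions of single components, each
depending on finitely many digits. Both the integral on the left and the
right-hand side are bilinear and bounded by $\|f\|_2\|f'\|_2$.
Hence~\eqref{two} holds for all real $f,f'\in L^2(X)$.

For a finite set $K$ of components, let $E_{K,m}$ be the conditional
expectation given their $m$-prefixes. If $f\ne0$, then $E_{K,m}f\ne0$ for some
$K$ and $m$, by martingale convergence. With positive probability all levels
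in $K$ are at least $m$, and then $\|E_\mm f\|_2\ge\|E_{K,m}f\|_2$.
Consequently
\[
 \lim_{j\to\infty}\int f\cdot(f\circ g_j)\,d\mu>0
 \qquad\text{for every }f\ne0 .
\]
A non-trivial mixing factor would provide a non-zero $f$ with mean zero for
which this limit vanishes. So there is no such factor.

It remains to check ergodicity. Let $f\in L^2(X)$ be invariant with mean zero.
By~\eqref{two}, $\|f\|_2^2=\mathbb E\|E_\mm f\|_2^2$, so $f=E_\mm f$ for
almost every $\mm$. For any finite $K$, with positive probability all levels
in $K$ are zero. Thus $f$ is independent of the components in $K$. As $K$ is
arbitrary, $f=0$.
\end{proof}

\section{Proofs of Theorems~\ref{shannon} and~\ref{margins}}

For Theorem~\ref{shannon} we change one detail. Until now a new level was
chosen on every edge; now it is chosen once for a whole line. This costs
little Shannon entropy, but it makes very long repetitions too probable.

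\begin{proof}[Proof of Theorem~\ref{shannon}]
Define the numbers $a_m$ as before, with the following new process $\rho_n$.
Choose one level $m\in\{0,\dots,n\}$ with the same probabilities as before,
and choose a value of the $m$-prefix according to $\mu_n$. Then sample all the
$y_i$ independently from $\mu_n$ conditioned on this prefix.

The level is independent of $y_0$. Given the level and the prefix, $y_0$ is
independent of the other $y_i$. So the mutual information between $y_0$ and
$(y_i)_{i<0}$ is at most
\[
 \sum_{m\ge1}a_m\,m\log2\le2\eta .
\]
Form the action of $\Gamma$ on $X$ as in the previous proof. By
Lemma~\ref{glue}(2) and the independence of cosets, the function
$\varphi(x)=\lfloor kx(1)_l\rfloor$ satisfies
$H(\varphi_x|_F)\ge(\log k-2^{1-l})|F|$. For large $l$ this is the required
bound.

The action is free. Indeed, if $\gamma\ne1$ fixes a set of measure $p$, then
for $F=\{1,\gamma\}$ we have $H(\varphi_x|_F)\le\log2+(2-p)\log k$, and letting
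$k\to\infty$ gives $p=0$. The law of $(y_0,y_1)$ is given by the same formula
as before. So~\eqref{two} still holds, and the action is ergodic.

We now use $L$ consecutive terms in~\eqref{line} instead of two. For every
measurable $A\subset X$ and every fixed $L$ we get
\begin{equation}\label{many}
 \lim_{j\to\infty}\mu\Bigl(\bigcap_{i=0}^{L-1}g_j^{-i}A\Bigr)
 =\mathbb E\int(E_\mm1_A)^L\,d\mu .
\end{equation}
To see this, note that the corresponding multilinear identity holds for
product functions of finitely many digits, by the definition of $\rho_n$.
Hence~\eqref{many} holds when $A$ depends on finitely many digits. Changing
$A$ on a set of measure $\varepsilon$ changes each side by at most
$L\varepsilon$, so it holds for all $A$.

Suppose that some function $\xi$ is $\delta$-spread. Choose an interval $E$
with $u:=e^\delta\lambda(E)<1$ such that $A=\xi^{-1}(E)$ has positive measure.
For large $j$ the element $g_j$ has infinite order, so the left side
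of~\eqref{many} is at most $u^L$.

On the other hand, fix $\theta\in(u,1)$. By martingale convergence there are
$K$ and $m$ such that $E_{K,m}1_A\ge\theta$ on a set of positive measure. When
all levels in $K$ are at least $m$, Jensen's inequality gives
$\int(E_\mm1_A)^Ld\mu\ge\int(E_{K,m}1_A)^Ld\mu$. So the right side
of~\eqref{many} is at least $c\theta^L$, where $c>0$ does not depend on $L$.
For large $L$ this is a contradiction. The action has no spread function, and
by Theorem~\ref{criterion} the local lemma fails for every margin.
\end{proof}

For the last theorem we let each generator spend the whole allowance $e^s$ on
a single set.

\begin{proof}[Proof of Theorem~\ref{margins}]
Here $\Gamma=N$ and $X=\Omega$. Put $c=\min(1/2,e^{-s})$. List all sets that
depend on finitely many digits as $A_0,A_1,\dots$, each of them infinitely
often. Suppose that $A_n$ depends only on coordinates in $N_n$ and that
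$a=\mu_n(A_n)<c$. Let $\psi$ be equal to $1$ on $A_n$ and to $-a/(1-a)$
elsewhere, and let $\rho_n$ be the stationary Markov chain with transition
density
\[
 1+(e^s-1)\psi(y)\psi(y')
\]
with respect to $\mu_n$. This is indeed a symmetric transition density with
values in $[0,e^s]$, because $\psi$ has mean zero and $a<c$. For all other $n$
let the $y_i$ be independent.

By Lemma~\ref{glue}(1), the function $x\mapsto x(1)$ is $s$-spread. In
particular, the action is free. Along those $n$ for which $A_n$ is empty,
\eqref{line} gives $\int f\cdot(f\circ b_{n+1})\,d\mu\to(\int f\,d\mu)^2$ for
all $f\in L^2$. So the action is ergodic.

The chain that uses $A_n$ stays in this set for $L$ consecutive moments with
probability $a(e^sa)^{L-1}$. Approximating a measurable set $A$ with
$\mu(A)<c$ by sets from our list, we get for every fixed $L$
\[
 \sup_n\mu\Bigl(\bigcap_{i=0}^{L-1}b_n^{-i}A\Bigr)\ge e^{s(L-1)}\mu(A)^L .
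\]
Let $\xi$ be any $\delta$-spread function. Choose $k$ with $e^\delta/k<c$, and
split $\II$ into $k$ equal intervals. The preimage $A$ of one of them
satisfies $1/k\le\mu(A)\le e^\delta/k<c$. The last inequality displayed then
gives $e^{\delta L}k^{-L}\ge e^{s(L-1)}k^{-L}$ for all $L$, so $\delta\ge s$.
Thus $\delta$-spread functions exist exactly for $\delta\ge s$, and
Theorem~\ref{criterion} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ber19} A.~Bernshteyn, Measurable versions of the Lov\'asz Local Lemma
and measurable graph colorings, \emph{Adv. Math.} 353 (2019), 153--223.

\bibitem{ber20} A.~Bernshteyn, Ergodic theorems for the shift action and
pointwise versions of the Ab\'ert--Weiss theorem, \emph{Israel J. Math.} 235
(2020), 255--293.

\bibitem{ber23} A.~Bernshteyn, Distributed algorithms, the Lov\'asz Local
Lemma, and descriptive combinatorics, \emph{Invent. Math.} 233 (2023).

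\bibitem{bfps} R.~Bissacot, R.~Fern\'andez, A.~Procacci, B.~Scoppola, An
improvement of the Lov\'asz local lemma via cluster expansion, \emph{Combin.
Probab. Comput.} 20 (2011).

\bibitem{bowditch} B.~Bowditch, Convergence groups and configuration spaces,
in \emph{Geometric Group Theory Down Under}, de Gruyter, 1999.

\bibitem{bowen19} L.~Bowen, Finitary random interlacements and the
Gaboriau--Lyons problem, \emph{Geom. Funct. Anal.} 29 (2019).

\bibitem{bowen20} L.~Bowen, Examples in the entropy theory of countable group
actions, \emph{Ergodic Theory Dynam. Systems} 40 (2020); arXiv:1704.06349.

\bibitem{cgmpt} E.~Cs\'oka, \L.~Grabowski, A.~M\'ath\'e, O.~Pikhurko,
K.~Tyros, Borel version of the Local Lemma, arXiv:1605.04877.

\bibitem{dls} B.~Durand, L.~Levin, A.~Shen, Complex tilings, \emph{J. Symbolic
Logic} 73 (2008).

\bibitem{fknp} K.~Frankston, J.~Kahn, B.~Narayanan, J.~Park, Thresholds versus
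fractional expectation-thresholds, \emph{Ann. of Math.} 194 (2021).

\bibitem{gromov} M.~Gromov, Hyperbolic groups, in \emph{Essays in Group
Theory}, Springer, 1987.

\bibitem{lirong} H.~Li, Z.~Rong, Combinatorial independence and naive entropy,
\emph{Ergodic Theory Dynam. Systems} 41 (2021).

\bibitem{liu} C.~Liu, Li--Yorke chaos along any infinite sequence: relative
mixing, sofic and Rokhlin entropy versus naive entropy, arXiv:2607.20735.

\bibitem{mt} R.~Moser, G.~Tardos, A constructive proof of the general Lov\'asz
Local Lemma, \emph{J. ACM} 57 (2010).

\bibitem{ow} D.~Ornstein, B.~Weiss, Entropy and isomorphism theorems for
actions of amenable groups, \emph{J. Analyse Math.} 48 (1987).

\bibitem{pegden} W.~Pegden, An extension of the Moser--Tardos algorithmic
local lemma, \emph{SIAM J. Discrete Math.} 28 (2014).

\bibitem{rum07} A.~Rumyantsev, Kolmogorov complexity, Lov\'asz local lemma and
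critical exponents, \emph{Proc. CSR 2007}, LNCS 4649.

\bibitem{rum10} A.~Rumyantsev, Everywhere complex sequences and probabilistic
method, arXiv preprint, September 2010.

\bibitem{seward} B.~Seward, Positive entropy actions of countable groups
factor onto Bernoulli shifts, \emph{J. Amer. Math. Soc.} 33 (2020), 57--101.

\end{thebibliography}

\end{document}
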